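# Large deviations for fully coupled slow–fast diffusions with degenerate and correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a joint large deviation principle for the slow component and the occupation measure of the fast component of a fully coupled two-scale diffusion. Puhalskii proved such a principle when the slow noise is either absent or uniformly nondegenerate given the fast noise. He also assumed smoothness of the coefficients and an approximation property of the rate function. We remove the approximation hypothesis. For Lipschitz coefficients we allow arbitrary degeneracy and correlation of the slow noise. For nondegenerate noise we replace smoothness by continuity. An example shows that in the degenerate case "Lipschitz" cannot be weakened to "Hölder".

## 1. Introduction and results

Let $W$ be a $k$-dimensional Wiener process. For each $\epsilon>0$, fix any weak solution with continuous paths in $\mathbb R^n\times\mathbb R^l$ of

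$$
\begin{aligned}
dX^\epsilon_t&=A^\epsilon_t(X^\epsilon_t,x^\epsilon_t)\,dt+\sqrt\epsilon\,B^\epsilon_t(X^\epsilon_t,x^\epsilon_t)\,dW_t,\\
dx^\epsilon_t&=\epsilon^{-1}a^\epsilon_t(X^\epsilon_t,x^\epsilon_t)\,dt+\epsilon^{-1/2}b^\epsilon_t(X^\epsilon_t,x^\epsilon_t)\,dW_t .
\end{aligned}\tag{1}
$$

Uniqueness is not assumed. Put $\mu^\epsilon_t=\int_0^t\delta_{x^\epsilon_s}\,ds$.

Let $\mathbb S$ be the space of pairs $(X,\mu)$, where $X\in C(\mathbb R_+,\mathbb R^n)$ and $\mu_t=\int_0^t\nu_s\,ds$ for a probability kernel $\nu_s(dx)$ on $\mathbb R^l$. It carries the topology of locally uniform convergence in $t$, with the weak topology on measures. We also regard $\mu$ as the measure $\nu_t(dx)\,dt$. All large deviation principles (LDPs) have speed $1/\epsilon$.

The coefficients will converge to limits $A,B,a,b$, which are functions of $(t,u,x)$. Set

$$
c=bb^T,\qquad \Sigma=B(\mathrm{Id}-b^Tc^{-1}b)B^T,
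$$

$$
Lf=a\cdot\nabla f+\tfrac12c:D^2f,\qquad \mathcal Gf=Lf+\tfrac12|b^T\nabla f|^2 .
$$

Derivatives are taken in $x$, and matrices carry the Hilbert–Schmidt norm. The operators $L^\epsilon$ and $\mathcal G^\epsilon$ are defined in the same way from $a^\epsilon,b^\epsilon$.

### 1.1 Previous results

Freidlin [F], Veretennikov [V1, V2] and Feng and Kurtz [FK, §11.6] proved LDPs for $X^\epsilon$. Liptser [L] proved the joint LDP in dimension one for an autonomous fast process.

To my knowledge, the strongest joint LDP for (1) is that of Puhalskii [P, Theorem 2.1]. (Numbering refers to the arXiv version.) Besides continuity and growth conditions in $u$, it assumes the following.

* **Condition 2.1.** $A,B,b$ are bounded in $x$, $a$ is Lipschitz in $x$, and $c$ has bounded Lipschitz $x$-derivatives.
* **Condition 2.2.** $c$ is uniformly elliptic. Either $B\equiv0$ and $A$ is Lipschitz in $u$, or $\Sigma$ is uniformly positive definite.
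* **Stability.** $a\cdot x/|x|\to-\infty$ as $|x|\to\infty$, and likewise for $a^\epsilon$.
* **Condition 2.3.** The rate function has a certain approximation property under spatial cutoffs. This is verified in [P] for linearly dissipative drifts and for gradient drifts. Remark 2.1 of [P] suggests that it may be superfluous.

Other results concern different settings. Spiliopoulos [S] treats periodic coefficients with nondegenerate noise. Kumar and Popovic [KP] obtain fixed-time LDPs subject to a comparison principle. Budhiraja, Dupuis and Ganguly [BDG] allow degenerate slow noise when the fast process is a finite-state chain. Kraaij and Schlottke [KS] treat the slow variable by Hamilton–Jacobi methods, with applications to fast diffusions on compact manifolds. Recent work such as [HHLY] assumes that the ratio of the time scales is $o(\epsilon)$.

### 1.2 The main theorem

Conditions involving $t$ are needed only for almost every $t$.

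**(H1)** All coefficients are Borel and locally bounded, and $(A^\epsilon,B^\epsilon,a^\epsilon,b^\epsilon)\to(A,B,a,b)$ uniformly on bounded sets. The limits are continuous in $(u,x)$, and $c$ is positive definite at each point.

**(H2)** For each $N$ there are a constant $K$, a function $0\le V\in C^2(\mathbb R^l)$, and continuous functions $U,\rho\ge1$ on $\mathbb R^l$ with these properties.

* $V\to\infty$ and $U/\rho\to\infty$ as $|x|\to\infty$.
* The variables $\epsilon V(x^\epsilon_0)$ are exponentially tight.
* For every $M$ and all sufficiently small $\epsilon$,
$$
1+|A^\epsilon|+|B^\epsilon|^2\le\rho,\qquad \mathcal G^\epsilon V\le K-\min(U,M\rho)\qquad\text{on }\{t\le N,\ |u|\le N\}.
$$

**(H3)** $X_0^\epsilon$ obeys the LDP with a good rate function $I_0$. For each $T$, the variables $\sup_{t\le T}|X^\epsilon_t|$ are exponentially tight.

Hypothesis (H2) is a Lyapunov condition of Donsker–Varadhan type [DV]. Hypothesis (H3) is necessary for the conclusion, and we verify it from the coefficients in both corollaries below.

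We also need **one** of the following three conditions. Each is required for every $N$ on $\{t,|u|,|u'|\le N\}$, with $U$ from (H2) and with constants depending on $N$.

**(S1) Arbitrary slow noise.** We have $|b|\le K$ and $c\ge K^{-1}\mathrm{Id}$. Write $d=|u-u'|+|x-x'|$ and $U_*=U(x)+U(x')$. For some $\gamma\in[0,1)$,

$$
\begin{gathered}
|A_t(u,x)-A_t(u',x')|\le KU_*^{\gamma}d,\qquad |B_t(u,x)-B_t(u',x')|\le KU_*^{\gamma/2}d,\qquad |B|\le KU^{\gamma/2},\\
|b_t(u,x)-b_t(u',x')|\le Kd,\qquad |a_t(u,x)-a_t(u',x)|\le KU(x)^{1/2}|u-u'|,\\
(x-x')\cdot(a_t(u,x)-a_t(u,x'))\le K|x-x'|^2 .
\end{gathered}
$$

**(S2) Uncorrelated noises.** We have $Bb^T=0$, $|b|\le K$ and $c\ge K^{-1}\mathrm{Id}$. The functions $A/U$ and $B/U^{1/2}$ are $K$-Lipschitz in $u$, and $|a_t(u,x)-a_t(u',x)|\le KU(x)^{1/2}$. In addition, one of the following holds:

* $c$ does not depend on $u$;
* $a$ and $c$ are $K$-Lipschitz in $x$, $c$ is $C^1$ in $x$, and $\operatorname{div}c$ is continuous in $u$.

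**(S3) Nondegenerate noise, no smoothness.** We have $|B|\le K$ and $|A|^2\le KU$, and $\Sigma$ is uniformly positive definite on bounded sets.

To define the rate function, let $\mathcal A_{t,u}$ be the set of pairs $(\nu,v)$ such that $\nu$ is a probability measure on $\mathbb R^l$, $v\in L^2(\nu;\mathbb R^k)$, and

$$
\int L^vf\,d\nu=0\quad\text{for all }f\in C_c^\infty(\mathbb R^l),\qquad\text{where } L^vf=Lf+\nabla f\cdot bv. \tag{2}
$$

Here the coefficients are frozen at $(t,u)$. The *cost* and *velocity* of such a pair are

$$
e(\nu,v)=\tfrac12\int|v|^2d\nu,\qquad \xi(\nu,v)=\int(A+Bv)\,d\nu .
$$

The second integral converges by Lemma 5 below. With $\inf\emptyset=\infty$, put

$$
\Lambda_t(u,\xi,\nu)=\inf\{e(\nu,v):(\nu,v)\in\mathcal A_{t,u},\ \xi(\nu,v)=\xi\}.
$$

**Theorem 1.** *Assume (H1)–(H3) and one of (S1), (S2), (S3). Then $(X^\epsilon,\mu^\epsilon)$ obeys the LDP in $\mathbb S$ with the good rate function*

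$$
I(X,\mu)=I_0(X_0)+\int_0^\infty\Lambda_t(X_t,\dot X_t,\nu_t)\,dt
$$

*for locally absolutely continuous $X$, and $I=\infty$ otherwise.*

Cases (S2) and (S3) contain the two cases of [P]. This settles Remark 2.1 of that paper.

**Corollary 2.** *Theorem 2.1 of [P] holds, with the same rate function, without Condition 2.3.*

Case (S1) imposes no structure on the slow noise. A simple instance is the following.

**Corollary 3.** *Let the coefficients be independent of $t$ and $\epsilon$ and globally Lipschitz, and let the initial point be fixed. Suppose that $B$ and $b$ are bounded, that $c$ is uniformly elliptic, and that $x\cdot a(0,x)\le K-\theta|x|^2$ for some $\theta>0$. Then the conclusion of Theorem 1 holds.*

For example, the noise may act on only some slow coordinates, or one scalar Wiener process may drive both equations. Condition 2.2 excludes both situations. Theorem 1 also permits slow coefficients that are unbounded in $x$, and superlinear fast drifts such as $-|x|^2x$.

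The next result shows that the structural assumptions cannot simply be dropped.

**Proposition 4.** *For each $\alpha\in(0,1)$ there is a scalar system satisfying (H1)–(H3) for which the lower bound with rate function $I$ fails. Its coefficients and initial point do not depend on $\epsilon$. The functions $A,B$ are smooth, bounded and independent of $u$, and $b=1$. It satisfies (S1), except that $a$ is only $\alpha$-Hölder in $u$. It satisfies (S2) except for $Bb^T=0$, and (S3) except for the positivity of $\Sigma$.*

### 1.3 Method

The proof in [P] approximates a given path by regular ones. We instead track the given path by a feedback control built from Dirichlet eigenfunctions. This requires no uniqueness for the controlled limit.

Several ingredients adapt known ideas. The control form of the rate function and the weak convergence step are in the spirit of [DS, BDG]. The feedback is a version of the extremal aiming of Krasovskii and Subbotin [KSu]. Proposition 7 refines the Donsker–Varadhan eigenvalue formula [DV]. Case (S1) uses a coupling with an added restoring drift, as in [HMS].

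## 2. The frozen problem

In Sections 2 and 3 we work on $\{t,|u|\le N\}$, and constants $C$ may depend on $N$. Letting $\epsilon\to0$ and then $M\to\infty$ in (H2) gives

$$
1+|A|+|B|^2\le\rho=o(U),\qquad \mathcal GV\le K-U. \tag{3}
$$

Write $\mathcal W=W^{2,l+1}_{\rm loc}(\mathbb R^l)$, which is contained in $C^1(\mathbb R^l)$, and $\mathbb B_R=\{|x|<R\}$.

**Lemma 5.** *Let $(\nu,v)\in\mathcal A_{t,u}$. Then $\nu$ is absolutely continuous. If $h\in\mathcal W$, $h\to+\infty$ at infinity, and $L^vh\le\Psi$ holds $\nu$-a.e. with $\Psi^+\in L^1(\nu)$, then $\int\Psi\,d\nu\ge0$. In particular,*

$$
\int U\,d\nu\le K+e(\nu,v). \tag{4}
$$

*Proof.* We use [BKR2, Theorem 2.1]. It states that if a measure $\nu\ge0$ on an open set satisfies
$$\int c:D^2f\,d\nu\le C(\sup|f|+\sup|\nabla f|)$$
for all test functions $f\ge0$, then $(\det c)^{1/l}\nu$ has a density in $L^{l/(l-1)}_{\rm loc}$. By (2), this applies on every ball. Hence $\nu$ has such a density. By mollification, (2) extends to compactly supported $f\in\mathcal W$.

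Take a smooth concave $\theta$ with $\theta'=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. Then $f=\theta(h-M)$ has compact support, and $L^vf\le\theta'(h-M)\Psi$. Thus $\int\theta'(h-M)\Psi\,d\nu\ge0$. Let $M\to\infty$ and apply monotone convergence to $\Psi^+$ and $\Psi^-$.

For (4), use $L^vV\le\mathcal GV+\frac12|v|^2\le K-U+\frac12|v|^2$. ∎

If $S$ is a linear map into a Hilbert space and $\varphi$ is a linear functional on its domain, the Riesz theorem gives

$$
\sup_\omega\{\varphi(\omega)-\tfrac12\|S\omega\|^2\}=\min\{\tfrac12\|v\|^2:\varphi=\langle v,S\,\cdot\rangle\}. \tag{5}
$$

Apply this with $S(p,f)=B^Tp+b^T\nabla f$. When $\int(|A|+|B|^2)\,d\nu<\infty$, it yields

$$
\Lambda_t(u,\xi,\nu)=\sup_{p\in\mathbb R^n,\,f\in C_c^\infty}\Big\{p\cdot\xi-\int\big(p\cdot A+Lf+\tfrac12|B^Tp+b^T\nabla f|^2\big)d\nu\Big\}. \tag{6}
$$

For all other $\nu$, we have $\Lambda=\infty$ by (3) and (4). The supremum can be taken over a countable set, so $\Lambda$ is measurable. By (5), the infimum defining $\Lambda$ is attained when it is finite.

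Fix $F\in C_b(\mathbb R^l;\mathbb R^m)$. For $p\in\mathbb R^n$, $q\in\mathbb R^m$ and $w\in C_c(\mathbb R^l;\mathbb R^k)$, define

$$
\begin{aligned}
H_t(u,p,q)&=\sup_{(\nu,v)\in\mathcal A_{t,u}}\{p\cdot\xi(\nu,v)+q\cdot\nu(F)-e(\nu,v)\},\\
H^w_t(u,p,q)&=\inf_{\nu:\,(\nu,w)\in\mathcal A_{t,u}}\{p\cdot\xi(\nu,w)+q\cdot\nu(F)-e(\nu,w)\}.
\end{aligned}
$$

Thus $H^w$ is the reward that the feedback $w$ guarantees, whichever stationary measure occurs.

Call a compact set $E$ of times *regular* if the hypotheses on $A,B,a,b$, including (3), hold at every $t\in E$, and these functions are jointly continuous on $E\times\mathbb R^n\times\mathbb R^l$. By the Scorza-Dragoni theorem, $[0,T]$ contains regular sets with complement of arbitrarily small measure. By Lusin's theorem, we may also require finitely many given a.e. finite measurable functions to be continuous on $E$.

**Lemma 6.** *For every $w\in C_c$ there is $\nu$ with $(\nu,w)\in\mathcal A_{t,u}$; hence $H^w\le H$. For $t$ restricted to a regular set, $H^w$ is lower semicontinuous in $(t,u,p,q)$.*

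*Proof.* The operator $L^w$ has continuous coefficients, and $L^wV\le C-U$. Its martingale problem therefore has a nonexplosive solution started at $0$. The time-averaged laws of this solution have bounded integrals of $U$. Any limit point of these laws satisfies (2).

Next let $(t_j,u_j,p_j,q_j)$ converge, and let $(\nu_j,w)\in\mathcal A_{t_j,u_j}$. By (4), the $\nu_j$ are tight and integrate $\rho$ uniformly. The frozen coefficients converge locally uniformly in $x$. Along any weakly convergent subsequence, both (2) and the reward pass to the limit. This proves lower semicontinuity. ∎

**Proposition 7.** *We have $H=\sup_{w\in C_c}H^w$. In particular, $H$ is lower semicontinuous for $t$ restricted to a regular set.*

*Proof.* Fix $(t,u,p,q)$. Put

$$
\phi=B^Tp,\qquad g_0=p\cdot A+q\cdot F,\qquad g_v=g_0+\phi\cdot v-\tfrac12|v|^2 .
$$

The reward of $(\nu,v)$ is $\int g_v\,d\nu$, and $|g_0|+|\phi|^2=o(U)$. Define the linear operator $\mathcal P=L+(b\phi)\cdot\nabla+\frac12|\phi|^2+g_0$. For $h\in\mathcal W$,

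$$
\mathcal Hh:=e^{-h}\mathcal Pe^h=Lh+\tfrac12|b^T\nabla h+\phi|^2+g_0=\max_{v\in\mathbb R^k}(L^vh+g_v). \tag{7}
$$

We use the following facts from [BR, §2.2]. They hold for continuous positive definite $c$ and locally bounded lower-order coefficients.

* On $\mathbb B_j$ there is a Dirichlet eigenpair $\mathcal P\psi_j=\lambda_j\psi_j$, with $\psi_j\in W^{2,l+1}(\mathbb B_j)$ positive inside and zero on the boundary.
* The $\lambda_j$ increase to a limit $\lambda\le\infty$.
* If $\lambda<\infty$, there is a positive $\psi\in\mathcal W$ with $\mathcal P\psi=\lambda\psi$.

*Step 1: $H\le\lambda$.* We may assume $\lambda<\infty$. By (3),
$$\mathcal H(V/2)\le\tfrac12\mathcal GV+|\phi|^2+g_0\le K'$$
for some constant $K'$. Let $h_\delta=\log(\psi+\delta e^{V/2})$ and $\theta_\delta=\psi e^{-h_\delta}\in(0,1)$. Then $h_\delta\to\infty$ at infinity. For $(\nu,v)\in\mathcal A_{t,u}$, (7) and the linearity of $\mathcal P$ give

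$$
L^vh_\delta\le\mathcal Hh_\delta-g_v\le\theta_\delta\lambda+(1-\theta_\delta)K'-g_v .
$$

By Lemma 5, the right side has nonnegative $\nu$-integral. Since $\theta_\delta\uparrow1$ as $\delta\downarrow0$, we get $\int g_v\,d\nu\le\lambda$.

*Step 2: for each real $\lambda'<\lambda$ there is $w$ with $H^w\ge\lambda'$.* By (3), we can choose $R$ so that

$$
-LV+g_0\ge\lambda'\quad\text{outside }\mathbb B_R. \tag{8}
$$

Choose $j>R$ with $\lambda_j\ge\lambda'$. Put $\psi_0=\delta e^{-V}$, with $\delta$ so small that $\psi_j\ge2\psi_0$ on $\mathbb B_R$. By (7) and (8), $\mathcal P\psi_0\ge\lambda'\psi_0$ outside $\mathbb B_R$.

We glue $\psi_j$ to $\psi_0$ by a smoothed maximum. Let $\vartheta$ be smooth and convex, with $\vartheta(r)=1$ for $r\le\frac12$ and $\vartheta(r)=r$ for $r\ge\frac32$. On $(0,\infty)^2$, the function $\mathsf m(r,s)=s\vartheta(r/s)$ is convex, homogeneous of degree one, and nondecreasing in each variable.

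Set $\tilde\psi=\mathsf m(\psi_j,\psi_0)$ in $\mathbb B_j$ and $\tilde\psi=\psi_0$ elsewhere. The two formulas agree near $\partial\mathbb B_j$, so $0<\tilde\psi\in\mathcal W$. On $\mathbb B_R$ we have $\partial_2\mathsf m(\psi_j,\psi_0)=0$. Convexity and Euler's identity therefore give, a.e. in $\mathbb B_j$,

$$
\mathcal P\tilde\psi\ge\partial_1\mathsf m\;\mathcal P\psi_j+\partial_2\mathsf m\;\mathcal P\psi_0\ge\lambda'\tilde\psi .
$$

Let $h=\log\tilde\psi$ and $w=\chi\,(b^T\nabla h+\phi)$, where $\chi\in C_c$, $0\le\chi\le1$, and $\chi=1$ on $\mathbb B_j$. Then $w\in C_c$, and

$$
L^wh+g_w=Lh+g_0+(\chi-\tfrac12\chi^2)\,|b^T\nabla h+\phi|^2\ge\lambda'\quad\text{a.e.}
$$

Indeed, in $\mathbb B_j$ the middle expression equals $\mathcal Hh$. Outside $\mathbb B_j$ we have $h=\log\delta-V$, and (8) applies.

Since $-h\to\infty$, Lemma 5 applied to $-h$ gives $\int g_w\,d\nu\ge\lambda'$ whenever $(\nu,w)\in\mathcal A_{t,u}$.

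Together with Lemma 6, the two steps give $\lambda\le\sup_wH^w\le H\le\lambda$. ∎

## 3. Dependence on the slow variable

Conditions (S1)–(S3) are used only to prove the next proposition.

Fix $T$ and $(\bar X,\bar\mu)$, with $\bar X$ absolutely continuous, such that $\bar e(t)=\Lambda_t(\bar X_t,\dot{\bar X}_t,\bar\nu_t)$ is integrable on $[0,T]$. Take $N\ge T+1+\sup_{t\le T}|\bar X_t|$.

**Proposition 8.** *Assume one of (S1)–(S3). There is $0\le\ell\in L^1[0,T]$ such that, for every $\beta>0$, the functions*

$$
D_r(t)=\sup_{\substack{|u-\bar X_t|\le r\\ p\in\mathbb R^n,\ |q|\le\beta}}\Big[p\cdot\dot{\bar X}_t+q\cdot\bar\nu_t(F)-\bar e(t)-\ell(t)|p||u-\bar X_t|-H_t(u,p,q)\Big]^+,\qquad r\le1,
$$

*satisfy $\int_0^TD_r\,dt\to0$ as $r\to0$.*

The function $D_r$ is measurable. Indeed, restrict $t$ to a regular set on which $\dot{\bar X},\bar\nu(F),\bar e,\ell$ are continuous. There the bracket is upper semicontinuous by Proposition 7. Restricting $p$ to larger and larger balls shows that $D_r$ is a countable supremum of upper semicontinuous functions.

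In cases (S1) and (S2), we move stationary pairs from one value of $u$ to another.

**Lemma 9.** *Assume (S1) or (S2). Let $(\bar\nu,\bar v)\in\mathcal A_{t,\bar u}$ have cost $\bar e$ and velocity $\bar\xi$. There are pairs $(\nu^u,v^u)\in\mathcal A_{t,u}$ whose costs and velocities satisfy*

$$
|\xi^u-\bar\xi|\le C(1+\bar e)|u-\bar u|,\qquad e^u\le C(1+\bar e).
$$

*The constant $C$ does not depend on $t,u,\bar u,\bar\nu,\bar v$. As $u\to\bar u$, we have $\nu^u\to\bar\nu$ weakly and $\limsup e^u\le\bar e$.*

In the proofs, barred coefficients are frozen at $(t,\bar u)$, unbarred ones are frozen at $(t,u)$, and $\delta=|u-\bar u|$.

### 3.1 Proof of Lemma 9 under (S1)

Take $h=\frac12\log(1+|x|^2)$. Since $x\cdot\bar a(x)\le C(1+|x|^2)$, the positive part of $L^{\bar v}h$ is $\bar\nu$-integrable. By Lemma 5, so is the negative part. Hence

$$
\int\frac{|\bar c|+|x\cdot(\bar a+\bar b\bar v)|}{1+|x|^2}\,d\bar\nu<\infty .
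$$

Under this integrability condition, the superposition principle [BRS, Theorem 1.1] represents a probability solution of the Fokker–Planck equation as the marginals of a solution of the martingale problem. Apply it to the constant solution $\bar\nu$. On any interval $[0,S]$ we obtain a weak solution of

$$
dy_s=(\bar a+\bar b\bar v)(y_s)\,ds+\bar b(y_s)\,dW_s,\qquad \operatorname{Law}(y_s)=\bar\nu\ \text{ for all }s .
$$

On the same space, solve

$$
dz_s=[a(y_s+z_s)-a(y_s)-Mz_s]\,ds+[b(y_s+z_s)-\bar b(y_s)]\,dW_s,\qquad z_0=0 .
$$

The coefficients are adapted, continuous, monotone and coercive in $z$. A solution therefore exists by Krylov's theorem [PR, Theorem 3.1.1].

Let $\alpha=2/(1-\gamma)\ge2$. The Itô drift of $|z|^\alpha$ is at most

$$
\alpha(K-M)|z|^\alpha+\tfrac12\alpha(\alpha-1)K^2|z|^{\alpha-2}(\delta+|z|)^2 .
$$

Fix $M=M(K,\alpha)$ so large that this is at most $-|z|^\alpha+C\delta^\alpha$. Localization and Fatou's lemma give $\mathbf E|z_s|^\alpha\le C\delta^\alpha$, uniformly in $s$ and $S$.

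The process $x=y+z$ satisfies $dx=[a(x)+g(x,y)]\,ds+b(x)\,dW$, where

$$
g(x,y)=g_1(y)-M(x-y),\qquad g_1=\bar a-a+\bar b\bar v\in L^2(\bar\nu).
$$

The measures $\Pi_S=S^{-1}\int_0^S\operatorname{Law}(x_s,y_s)\,ds$ are tight. Let $\Pi$ be a limit point as $S\to\infty$. Its $y$-marginal is $\bar\nu$, and $d=\delta+|x-y|$ satisfies

$$
\|d\|_{L^\alpha(\Pi)}\le C\delta. \tag{9}
$$

For $f\in C_c^\infty$, Itô's formula gives

$$
\int[Lf(x)+\nabla f(x)\cdot g(x,y)]\,d\Pi_S=O(1/S).
$$

Hence the same integral against $\Pi$ vanishes. To justify the limit, approximate $g_1$ in $L^1(\bar\nu)$ by bounded continuous functions, and use the fixed $y$-marginal and the moment bound on $x-y$.

Define

$$
v(x,y)=\bar v(y)+b(x)^Tc(x)^{-1}\big[g(x,y)-b(x)\bar v(y)\big].
$$

Then $b(x)v=g$, and (S1) gives

$$
|v-\bar v(y)|\le C\big[\delta U(y)^{1/2}+|x-y|+(d\wedge1)|\bar v(y)|\big]. \tag{10}
$$

Let $\nu^u$ be the $x$-marginal of $\Pi$, and let $v^u(x)=\mathbf E_\Pi[v\mid x]$. Then $(\nu^u,v^u)\in\mathcal A_{t,u}$. By (4), (9) and (10),
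$$e^u\le\tfrac12\int|v|^2d\Pi\le C(1+\bar e).$$
For any $R$,

$$
\int(d\wedge1)^2|\bar v(y)|^2\,d\Pi\le CR^2\delta^2+\int_{|\bar v|>R}|\bar v|^2\,d\bar\nu .
$$

Thus $\|v-\bar v(y)\|_{L^2(\Pi)}\to0$ as $\delta\to0$, which gives $\limsup e^u\le\bar e$. Also $\nu^u\to\bar\nu$ by (9).

Finally, put $\Xi=U(x)+U(y)+|\bar v(y)|^2$. Applying (4) to both pairs gives $\int\Xi\,d\Pi\le C(1+\bar e)$. By (S1), (10) and Hölder's inequality,

$$
\begin{aligned}
|\xi^u-\bar\xi|&\le\int\Big(|A(x)-\bar A(y)|+|B(x)-\bar B(y)||\bar v(y)|+|B(x)||v-\bar v(y)|\Big)d\Pi\\
&\le C\,\big\|d\cdot\Xi^{(1+\gamma)/2}\big\|_{L^1(\Pi)}
\le C\|d\|_{L^\alpha(\Pi)}\|\Xi\|_{L^1(\Pi)}^{(1+\gamma)/2}\le C\delta(1+\bar e).\qquad∎
\end{aligned}
$$

### 3.2 Proof of Lemma 9 under (S2)

We need a Fisher information bound. It is a variant of [BKR1] and [P, Lemma 6.6].

**Lemma 10.** *Suppose that $a$ and $c$ are $K$-Lipschitz in $x$, $|b|\le K$, and $c\ge K^{-1}\mathrm{Id}$. If $(\nu,v)\in\mathcal A_{t,u}$ and $\nu=m\,dx$, then $\sqrt m\in W^{1,2}(\mathbb R^l)$ and*
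$$\int\frac{|\nabla m|^2}{m}\,dx\le C(1+e(\nu,v)).$$

*Proof.* Let $\zeta$ be a probability density that is the square of a function in $C_c^\infty(\mathbb B_1)$. For $h\le1$, put $\zeta_h=h^{-l}\zeta(\cdot/h)$ and $m_h=\zeta_h*\nu$. Taking $f=\zeta_h(x-\cdot)$ in (2) gives $\operatorname{div}J=0$, where

$$
J(x)=\int\big[\tfrac12c(y)\nabla\zeta_h(x-y)-(a+bv)(y)\,\zeta_h(x-y)\big]\nu(dy).
$$

Write $J=\frac12c\nabla m_h-am_h+J_0$. The Lipschitz bounds give

$$
|J_0(x)|\le C\int\big[h|\nabla\zeta_h(x-y)|+(1+|v(y)|)\,\zeta_h(x-y)\big]\nu(dy).
$$

By the Cauchy–Schwarz inequality, $\int|J_0|^2/m_h\le C(1+e)$, with $0/0=0$.

For $s>0$, let $g=\log(1+m_h/s)$, which is smooth and bounded. Let $\chi_R=\chi(\cdot/R)$ be standard smooth cutoffs. Since $J/(1+|x|)$ is integrable,

$$
\int\chi_RJ\cdot\nabla g=-\int gJ\cdot\nabla\chi_R\to0\qquad(R\to\infty).
$$

Also $m_h\nabla g=\nabla(m_h-sg)$ and $0\le m_h-sg\le m_h$. Hence

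$$
\Big|\int\chi_Rm_h\,a\cdot\nabla g\Big|\le\int m_h\,|\operatorname{div}(\chi_Ra)|\le C+o(1).
$$

Applying Young's inequality to $J_0\cdot\nabla g$, we obtain

$$
\frac1{4K}\int\chi_R\frac{|\nabla m_h|^2}{m_h+s}\le C(1+e)+o(1).
$$

Let $R\to\infty$ and then $s\to0$. This bounds $\sqrt{m_h}$ in $W^{1,2}$. Since $\sqrt{m_h}\to\sqrt m$ in $L^2$ as $h\to0$, the lemma follows. ∎

Now assume (S2) and write $\bar\nu=m\,dx$. Put $\nu^u=\bar\nu$ and $v^u=\bar v+b^Tc^{-1}g^u$, where

$$
g^u=\bar a-a+(\bar b-b)\bar v+\tfrac12\operatorname{div}(c-\bar c)+\tfrac12(c-\bar c)\frac{\nabla m}m .
$$

If $c$ does not depend on $u$, omit the last two terms. Otherwise Lemma 10 applies.

By (4) and Lemma 10, $|g^u|$ is dominated, uniformly in $u$, by a function whose squared $L^2(\bar\nu)$-norm is at most $C(1+\bar e)$. Moreover, $g^u\to0$ pointwise as $u\to\bar u$. This gives both claims about $e^u$. Integration by parts shows that $(\nu^u,v^u)\in\mathcal A_{t,u}$.

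Since $Bb^T=0$,

$$
|\xi^u-\bar\xi|=\Big|\int[A-\bar A+(B-\bar B)\bar v]\,d\bar\nu\Big|\le K\delta\int(U+U^{1/2}|\bar v|)\,d\bar\nu\le C\delta(1+\bar e).\qquad∎
$$

### 3.3 Proof of Proposition 8

*Cases (S1) and (S2).* For a.e. $t$, apply Lemma 9 with $\bar u=\bar X_t$ to a minimizer in the definition of $\bar e(t)$. Take $\ell=C(1+\bar e)$. Using $(\nu^u,v^u)$ as a competitor in $H$ gives

$$
D_r(t)\le\sup_{|u-\bar X_t|\le r}\big\{\beta|\nu^u(F)-\bar\nu_t(F)|+(e^u-\bar e(t))^+\big\}.
$$

The right side tends to $0$ as $r\to0$, and it is bounded by a constant multiple of $1+\bar e(t)$. Dominated convergence applies to $D_r$.

*Case (S3).* Take $\ell=0$. By Lemma 6 there is $\pi$ with $(\pi,0)\in\mathcal A_{t,u}$. By (4), $\pi$ gives mass at least $\frac12$ to a ball that does not depend on $(t,u)$.

Let $v=(\mathrm{Id}-b^Tc^{-1}b)B^Tp$. Then $bv=0$, so $(\pi,v)\in\mathcal A_{t,u}$. Also $p\cdot Bv=|v|^2=p\cdot\Sigma p$. Hence, for some $\theta>0$,

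$$
H_t(u,p,q)\ge\theta|p|^2-C\qquad(|q|\le\beta). \tag{11}
$$

It follows that $D_r(t)\le C(1+|\dot{\bar X}_t|^2)\le C(1+\bar e(t))$. The last step uses $|A|^2\le KU$, $|B|\le K$ and (4).

For fixed $t$, (11) restricts the supremum defining $D_r(t)$ to a compact set of $p$. The expression inside the bracket is upper semicontinuous in $(u,p,q)$. It is nonpositive at $u=\bar X_t$, by the definition of $H$. Thus $D_r(t)\to0$, and dominated convergence applies again. ∎

## 4. Exponential tightness and the upper bound

It suffices to prove the LDP along every sequence $\epsilon\to0$, so fix such a sequence. Fix $T$, and let $\mathbb S_T$ and $I_T$ be the analogues of $\mathbb S$ and $I$ on $[0,T]$. Write $\|\cdot\|$ for the supremum norm on $[0,T]$.

**Lemma 11.** *Let $\Psi(t,u,x)$ be locally bounded, measurable in $t$ and continuous in $(u,x)$. Let $\Psi^\epsilon\to\Psi$ uniformly on bounded sets, and suppose that all these functions vanish for $|x|\ge R$. If $(X^\epsilon,\mu^\epsilon)\to(X,\mu)$ is a convergent sequence in $\mathbb S_T$, then*
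$$\int\Psi^\epsilon(t,X^\epsilon_t,x)\,d\mu^\epsilon\to\int\Psi(t,X_t,x)\,d\mu .$$

*Proof.* By dominated convergence,
$$\int_0^T\sup_x|\Psi^\epsilon(t,X^\epsilon_t,x)-\Psi(t,X_t,x)|\,dt\to0.$$
The map $t\mapsto\Psi(t,X_t,\cdot)$ can be approximated in $L^1([0,T];C_0(\mathbb R^l))$ by step functions, and for those the convergence is immediate. The approximation error is uniform in $\epsilon$, because all the measures have Lebesgue time marginal. ∎

Put

$$
\Theta^\epsilon_R=\int_0^T\big(1+|A^\epsilon_t|+|B^\epsilon_t|^2\big)(X^\epsilon_t,x^\epsilon_t)\,\mathbf 1_{\{|x^\epsilon_t|>R\}}\,dt .
$$

**Lemma 12.** *For every $\eta>0$,*

$$
\lim_{R\to\infty}\limsup_{\epsilon\to0}\epsilon\log\mathbf P(\Theta^\epsilon_R>\eta)=-\infty. \tag{12}
$$

*The sequence $(X^\epsilon,\mu^\epsilon)$ is exponentially tight in $\mathbb S_T$.*

*Proof.* Take $N\ge T$. The process

$$
\exp\Big\{V(x^\epsilon_t)-V(x^\epsilon_0)-\epsilon^{-1}\int_0^t\mathcal G^\epsilon V\,ds\Big\}
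$$

is a positive local martingale. Given $M$, choose $R$ so that $U\ge M\rho$ outside $\mathbb B_R$. By (H2) and Markov's inequality, for small $\epsilon$,

$$
\mathbf P\big(\Theta^\epsilon_R>\eta,\ \|X^\epsilon\|\le N,\ \epsilon V(x_0^\epsilon)\le r\big)\le e^{-(M\eta-KT-r)/\epsilon}.
$$

Choosing $N$, then $r$, then $M$ large proves (12).

Let $\eta'<\eta/4$, and consider the event $\{\|X^\epsilon\|\le N,\ \Theta_R^\epsilon\le\eta'\}$. For large $N$ and $R$, its complement has an arbitrarily large exponential decay rate. On this event, the integral of $|A^\epsilon|+|B^\epsilon|^2$ over any time interval of length $h$ is at most $2\eta'$, provided $h$ is small.

By the exponential martingale inequality, the probability that the event occurs and $X^\epsilon$ moves more than $\eta$ from its starting value on a given such interval is at most $2n\exp\{-\eta^2/(16n\epsilon\eta')\}$. Since $\eta'$ is arbitrary,

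$$
\lim_{h\to0}\limsup_{\epsilon\to0}\sup_{s\le T}\epsilon\log\mathbf P\Big(\sup_{s\le t\le(s+h)\wedge T}|X^\epsilon_t-X^\epsilon_s|>\eta\Big)=-\infty .
$$

In addition, $X_0^\epsilon$ is exponentially tight, $t\mapsto\mu^\epsilon_t$ is Lipschitz in total variation, and $\mu^\epsilon_T(|x|>R)\le\Theta_R^\epsilon$. These are the conditions of the standard exponential tightness criterion [P, Lemma 4.1]. ∎

**Proposition 13.** *For $(\bar X,\bar\mu)\in\mathbb S_T$, let*

$$
J=-\inf_G\limsup_{\epsilon\to0}\epsilon\log\mathbf P((X^\epsilon,\mu^\epsilon)\in G),
$$

*where $G$ ranges over the neighbourhoods of $(\bar X,\bar\mu)$. Then $J\ge I_T(\bar X,\bar\mu)$.*

*Proof.* Assume $J<\infty$. For $p\in C^1([0,T];\mathbb R^n)$ and $f\in C_c^\infty([0,T]\times\mathbb R^l)$, put

$$
\Psi=p\cdot A+Lf+\tfrac12|B^Tp+b^T\nabla f|^2,
$$

and define $\Psi^\epsilon$ likewise. Define $\int p\,dX$ by integration by parts, so that it is continuous in $X$.

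Consider the stochastic exponential of $\epsilon^{-1/2}\int((B^\epsilon)^Tp+(b^\epsilon)^T\nabla f)\cdot dW$. By Itô's formula, its value at time $T$ is

$$
\exp\Big\{\epsilon^{-1}\Big(\int p\,dX^\epsilon-\int\Psi^\epsilon(t,X_t^\epsilon,x)\,d\mu^\epsilon\Big)+O(1)\Big\},
$$

where $O(1)$ has a deterministic bound. Its conditional expectation given the initial data is at most $1$.

Fix $\eta>0$. Take $R$ so large that $f$ vanishes outside $\mathbb B_R$ and the $\limsup$ in (12) is less than $-J$. Let $\chi_R\in C_c$ be a cutoff with values in $[0,1]$ that equals $1$ on $\mathbb B_R$. On $\{\Theta^\epsilon_R\le\eta\}$, replacing $\Psi^\epsilon$ by $\chi_R\Psi^\epsilon$ changes the integral by at most $C_p\eta$.

Apply Markov's inequality and shrink $G$. Lemma 11 and the upper bound for $X_0^\epsilon$ give

$$
J\ge I_0(\bar X_0)+\int p\,d\bar X-\int\chi_R\Psi(t,\bar X_t,x)\,d\bar\mu-C_p\eta. \tag{13}
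$$

First take $p=0$, so that $\chi_R\Psi=\Psi$, and let $\eta\to0$. By (5), there is $v\in L^2(\bar\mu)$ with $\int L^vf\,d\bar\mu=0$ for all $f$. Testing with a countable dense family of product functions gives $(\bar\nu_t,v_t)\in\mathcal A_{t,\bar X_t}$ for a.e. $t$. By (4), $\int U\,d\bar\mu<\infty$.

For general $p$ we may now let $R\to\infty$ and $\eta\to0$ in (13). A second application of (5) gives $v\in L^2(\bar\mu)$ with $\frac12\int|v|^2d\bar\mu\le J-I_0(\bar X_0)$ and

$$
\int p\,d\bar X=\int\big[p\cdot(A+Bv)+L^vf\big]\,d\bar\mu\qquad\text{for all }p,f .
$$

Hence $\bar X$ is absolutely continuous, and for a.e. $t$ the pair $(\bar\nu_t,v_t)$ lies in $\mathcal A_{t,\bar X_t}$ and has velocity $\dot{\bar X}_t$. Therefore $I_T(\bar X,\bar\mu)\le J$. ∎

## 5. The lower bound

**Proposition 14.** *If $G$ is an open neighbourhood of $(\bar X,\bar\mu)$ in $\mathbb S_T$, then*
$$\liminf_{\epsilon\to0}\epsilon\log\mathbf P((X^\epsilon,\mu^\epsilon)\in G)\ge-I_T(\bar X,\bar\mu).$$

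*Proof.* Assume $I_T(\bar X,\bar\mu)<\infty$. Use the notation of Section 3, and put $\bar I=\int_0^T\bar e\,dt$. There are $F\in C_b(\mathbb R^l;\mathbb R^m)$ and $\eta\in(0,1]$ such that

$$
G\supset\{\|X-\bar X\|<\eta,\ \|Y-\bar Y\|<\eta\},\qquad\text{where }Y_t=\mu_t(F),\quad \bar Y_t=\bar\mu_t(F).
$$

Write $Z=(X,Y)$ and $z=(u,y)$. Fix $\delta>0$ with $(3+T)\delta\le1$.

*Step 1: a penalty function.* Set $\beta=8(\bar I+1)/\eta^2$. By Proposition 8, choose $r\in(0,\eta]$ with $\int_0^TD_r\,dt\le\delta$. Define

$$
\kappa(t)=\frac{8(\bar I+1)}{r^2}\exp\Big(2\int_t^T\ell\,ds\Big),\qquad
\Phi(t,z)=\frac{\kappa(t)}2|u-\bar X_t|^2+\frac\beta2|y-\bar Y_t|^2,
$$

and let $\mathcal T$ be the tube

$$
\mathcal T=\{(t,z):0\le t\le T,\ |u-\bar X_t|\le r,\ |y-\bar Y_t|\le\eta\}.
$$

By the choice of constants,

$$
\Phi(t,z)\le\bar I+1\quad\Longrightarrow\quad|u-\bar X_t|\le r/2\ \text{ and }\ |y-\bar Y_t|\le\eta/2. \tag{14}
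$$

Put $p=\kappa(t)(\bar X_t-u)$ and $q=\beta(\bar Y_t-y)$, so that $(p,q)=-\nabla_z\Phi$. For a.e. $t$,

$$
\partial_t\Phi=p\cdot\dot{\bar X}_t+q\cdot\bar\nu_t(F)-\ell(t)|p||u-\bar X_t| .
$$

The definition of $D_r$ therefore gives

$$
H_t(u,p,q)\ge\partial_t\Phi-\bar e(t)-D_r(t)\quad\text{on }\mathcal T. \tag{15}
$$

By (3) and (4), the pairs $(\nu,0)\in\mathcal A_{t,u}$ with $|u|\le N$ have bounded velocities. So there is $C_1$ such that, on $\mathcal T$ and for all these pairs,

$$
\partial_t\Phi-p\cdot\xi(\nu,0)-q\cdot\nu(F)\le C_1(1+|\dot{\bar X}_t|). \tag{16}
$$

Choose a nonempty regular set $E\subset[0,T]$ on which (15) holds and $\dot{\bar X},\bar\nu(F),\bar e,\ell,D_r$ are finite and continuous. Take it so large that

$$
\int_{[0,T]\setminus E}C_1(1+|\dot{\bar X}_t|)\,dt\le\delta. \tag{17}
$$

*Step 2: a feedback with finitely many values.* The set $\mathcal T_E=\{(t,z)\in\mathcal T:t\in E\}$ is compact. For $w\in C_c$, let

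$$
O_w=\{(t,z)\in\mathcal T_E:\ H^w_t(u,p,q)>\partial_t\Phi-\bar e(t)-D_r(t)-\delta\}.
$$

These sets are relatively open by Lemma 6. They cover $\mathcal T_E$ by (15) and Proposition 7. Choose a finite subcover $O_{w_1},\dots,O_{w_J}$, and let $\sigma$ be a Lebesgue number for it in the metric $|t-t'|\vee|z-z'|$.

By (4), there is $C_2$ that bounds $|(\xi(\nu,w),\nu(F))|$ whenever $(\nu,w)\in\mathcal A_{t,u}$, $|u|\le N$ and $w\in\{0,w_1,\dots,w_J\}$. Take a partition $(t_i)$ of $[0,T]$ with mesh less than $\sigma/(3+3C_2)$. For $z\in\mathbb R^{n+m}$, let $j(i,z)$ be the least $j$ such that

$$
\{(t,z')\in\mathcal T_E:\ t_i\le t\le t_{i+1},\ |z'-z|\le\sigma/3\}\subset O_{w_j}. \tag{18}
$$

Such a $j$ exists by the choice of $\sigma$. For each $j$, condition (18) is open in $z$, so $j(i,\cdot)$ is Borel.

Put $j_i^\epsilon=j(i,Z^\epsilon_{t_i})$, and define the bounded, progressively measurable control

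$$
v^\epsilon_t=\mathbf 1_E(t)\,w_{j^\epsilon_i}(x^\epsilon_t),\qquad t_i\le t<t_{i+1}.
$$

*Step 3: change of measure.* Let $\Omega_\epsilon=\{\frac12\kappa(0)|X^\epsilon_0-\bar X_0|^2<\delta\}$. By (H3),
$$\liminf_{\epsilon\to0}\epsilon\log\mathbf P(\Omega_\epsilon)\ge-I_0(\bar X_0).$$
Define a probability measure $\mathbf Q^\epsilon$ by

$$
\frac{d\mathbf Q^\epsilon}{d\mathbf P}=\frac{\mathbf 1_{\Omega_\epsilon}}{\mathbf P(\Omega_\epsilon)}\exp\Big(\frac1{\sqrt\epsilon}\int_0^Tv^\epsilon\cdot dW-\frac1{2\epsilon}\int_0^T|v^\epsilon|^2dt\Big).
$$

Under $\mathbf Q^\epsilon$, the drifts in (1) become $A^\epsilon+B^\epsilon v^\epsilon$ and $\epsilon^{-1}(a^\epsilon+b^\epsilon v^\epsilon)$, with a new Wiener process $\tilde W$. The relative entropy $\mathcal E_\epsilon$ of $\mathbf Q^\epsilon$ with respect to $\mathbf P$ satisfies

$$
\epsilon\,\mathcal E_\epsilon=-\epsilon\log\mathbf P(\Omega_\epsilon)+\tfrac12\mathbf E_{\mathbf Q^\epsilon}\int_0^T|v_t^\epsilon|^2dt=O(1). \tag{19}
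$$

For every event $\Gamma$ we have the entropy inequality

$$
\mathbf Q^\epsilon(\Gamma)\,\log\frac1{\mathbf P(\Gamma)}\le\mathcal E_\epsilon+\log2. \tag{20}
$$

By (19), (20) and Lemma 12, the sequence $(X^\epsilon,\mu^\epsilon)$ is tight under $\mathbf Q^\epsilon$, and

$$
\lim_{R\to\infty}\limsup_{\epsilon\to0}\mathbf Q^\epsilon(\Theta^\epsilon_R>\eta')=0\qquad\text{for all }\eta'>0. \tag{21}
$$

*Step 4: limit points.* Let $(X,\mu,(j_i))$ be any subsequential limit in law of $(X^\epsilon,\mu^\epsilon,(j^\epsilon_i))$ under $\mathbf Q^\epsilon$. Put $\hat w_t=\mathbf 1_E(t)w_{j_i}$ on $[t_i,t_{i+1})$. We claim that almost surely, for a.e. $t$,

$$
(\nu_t,\hat w_t)\in\mathcal A_{t,X_t},\qquad \dot X_t=\xi(\nu_t,\hat w_t). \tag{22}
$$

For $f\in C_c^\infty(\mathbb R^l)$, Itô's formula gives

$$
\int_0^t(L^\epsilon f+\nabla f\cdot b^\epsilon v^\epsilon)\,ds=\epsilon\big(f(x^\epsilon_t)-f(x^\epsilon_0)\big)-\sqrt\epsilon\int_0^t\nabla f\cdot b^\epsilon\,d\tilde W .
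$$

The right side tends to $0$ in probability. Apply Lemma 11 for each of the finitely many values of $(j_i)$, for rational $t$, and for a countable dense set of $f$. This proves the first assertion in (22). By (3) and (4), $A_t(X_t,x)$ is then almost surely $\mu$-integrable.

By (21) and tightness, $\int_0^T|B^\epsilon|^2dt$ is bounded in probability. Hence $\sqrt\epsilon\int B^\epsilon d\tilde W\to0$ in probability. In the equation for $X^\epsilon$, replace $A^\epsilon$ by $\chi_RA^\epsilon$; the error is at most $\Theta^\epsilon_R$. Apply Lemma 11, and then let $R\to\infty$ using (21). This shows that $X$ is absolutely continuous and proves the second assertion.

*Step 5: every limit point tracks the target.* We have $\Phi(0,Z_0)\le\delta$. Let
$$\tau=\inf\{t:(t,Z_t)\notin\mathcal T\}\wedge T.$$
By (22), $|\dot Z_t|\le C_2$ a.e. on $[0,\tau]$.

By Skorokhod's representation, almost surely $j_i=j(i,z)$ for some points $z$ arbitrarily close to $Z_{t_i}$. The choice of the mesh and (18) now give

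$$
(t,Z_t)\in O_{w_{j_i}}\qquad\text{for }t\in E\cap[t_i,t_{i+1}),\ t\le\tau .
$$

Write $e_t=e(\nu_t,\hat w_t)$. For a.e. $t\in E\cap[0,\tau]$, (22) and the definition of $H^w$ yield

$$
\begin{aligned}
\frac d{dt}\Phi(t,Z_t)+e_t&=\partial_t\Phi-\big[p\cdot\dot X_t+q\cdot\nu_t(F)-e_t\big]\\
&\le\partial_t\Phi-H^{\hat w_t}_t(X_t,p,q)\le\bar e(t)+D_r(t)+\delta .
\end{aligned}
$$

For $t\notin E$ we have $e_t=0$, and (16) applies. Integrating and using (17), we obtain

$$
\Phi(t,Z_t)+\int_0^te_s\,ds\le\bar I+(3+T)\delta\le\bar I+1\qquad(t\le\tau). \tag{23}
$$

By (14) and continuity, $\tau=T$ and $(X,\mu)\in G$ almost surely.

This holds for every limit point, so $\mathbf Q^\epsilon((X^\epsilon,\mu^\epsilon)\in G)\to1$. Lemma 11, bounded convergence and (23) also give

$$
\limsup_{\epsilon\to0}\tfrac12\mathbf E_{\mathbf Q^\epsilon}\int_0^T|v_t^\epsilon|^2dt\le\bar I+(3+T)\delta .
$$

By (19) and (20),

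$$
\liminf_{\epsilon\to0}\epsilon\log\mathbf P((X^\epsilon,\mu^\epsilon)\in G)\ge-I_0(\bar X_0)-\bar I-(3+T)\delta .
$$

Let $\delta\to0$. ∎

**Proof of Theorem 1.** Propositions 13 and 14 show that the upper and lower local rates both equal $I_T$. Hence $I_T$ is lower semicontinuous and the weak LDP holds in $\mathbb S_T$ [DZ, Theorem 4.1.11]. Exponential tightness upgrades this to the full LDP with a good rate function [DZ, Lemma 1.2.18]. The Dawson–Gärtner theorem [DZ, Theorem 4.6.1] then gives the LDP in $\mathbb S$ with rate function $\sup_TI_T=I$. ∎

## 6. The corollaries and the counterexample

**Proof of Corollary 2.** Assume the hypotheses of [P, Theorem 2.1] other than Condition 2.3. They include (H1).

They also include the LDP for $X_0^\epsilon$ and, locally in time, the bounds $u\cdot A^\epsilon\le K(1+|u|^2)$ and $|B^\epsilon|^2\le K(1+|u|^2)$. By Itô's formula, $\log(1+|X^\epsilon_t|^2)$ then has drift bounded above and quadratic variation $O(\epsilon)$ on $[0,T]$. The exponential martingale inequality gives (H3).

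For (H2), take $V=\sqrt{1+|x|^2}$ and $\rho$ a large constant. The matrices $c^\epsilon$ are bounded, so the stability assumption gives radii $R_j\uparrow\infty$ such that
$$\mathcal G^\epsilon V\le-j\quad\text{for }|x|\ge R_j\text{ and }\epsilon\le\epsilon_j.$$
Choose a continuous $U\ge1$ with $U\to\infty$ and $U\le j$ on $\mathbb B_{R_{j+1}}$ for each $j\ge1$. For each $M$ and all small $\epsilon$, we then have $\mathcal G^\epsilon V\le-\min(U,M\rho)$ outside $\mathbb B_{R_1}$. On $\mathbb B_{R_1}$, the functions $\mathcal G^\epsilon V$ are uniformly bounded. Exponential tightness of $x_0^\epsilon$, which is assumed in [P], implies that of $\epsilon V(x_0^\epsilon)$.

The nondegenerate alternative in Condition 2.2 gives (S3). The alternative $B=0$ gives (S2). In that case $a_t(u,x)-a_t(u',x)$ is bounded, because Condition 2.1 makes $a$ continuous in $u$, uniformly in $x$ and locally uniformly in $t$. Continuity of $\operatorname{div}c$ is also part of Condition 2.1.

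It remains to compare the rate functions. By Lemma 10, $I(X,\mu)<\infty$ forces $\nu_t=m_t\,dx$ with $\sqrt{m_t}\in W^{1,2}$ for a.e. $t$, as is required in [P]. For such a density $m$,

$$
-\int Lf\;m\,dx=\int\nabla f\cdot\big(\tfrac12\operatorname{div}(cm)-am\big)\,dx .
$$

Substitute this into (6), and extend the supremum from $C_c^\infty$ to $C_c^1$ by mollification. The result is the integrand in [P, (2.5)]. ∎

**Proof of Corollary 3.** The Lipschitz bound gives
$$x\cdot a(u,x)\le C(1+|u|^2)-\tfrac\theta2|x|^2.$$
Hence (H2) holds with $V=\theta_1|x|^2$, $U=1+\theta_2|x|^2$ and $\rho=C_N(1+|x|)$, for suitable small $\theta_1,\theta_2>0$. Hypothesis (H1) is clear, and (S1) holds with $\gamma=0$.

For (H3), let $S_t=|X^\epsilon_t|^2+2\epsilon\theta^{-1}|x^\epsilon_t|^2$. Its Itô drift is at most $C(1+|X_t^\epsilon|^2)-|x_t^\epsilon|^2$. Its martingale part $\mathcal M$ satisfies
$$d\langle\mathcal M\rangle_t\le C_1\epsilon\,(|X_t^\epsilon|^2+|x_t^\epsilon|^2)\,dt.$$
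Outside an event of probability at most $e^{-2R/(C_1\epsilon)}$, we have $\mathcal M_t\le R+\langle\mathcal M\rangle_t/(C_1\epsilon)$ for all $t$. In that case
$$S_t\le S_0+R+C\int_0^t(1+S_s)\,ds,$$
and Gronwall's inequality gives (H3). ∎

**Proof of Proposition 4.** Let $n=k=l=1$ and $X^\epsilon_0=x^\epsilon_0=0$. Put $\phi(x)=x^2/(1+x^2)$ and $\omega(u)=(|u|\wedge1)^\alpha$. Take

$$
A=-x\phi'+\tfrac12\phi'',\qquad B=\phi',\qquad a=-x-\omega(u)\phi'(x),\qquad b=1 .
$$

The coefficients are continuous with linear growth, so weak solutions exist. The stated hypotheses hold with $V=x^2/2$, $U=1+x^2/4$ and constant $\rho$.

By Itô's formula,

$$
Z_t:=X^\epsilon_t-\epsilon\phi(x^\epsilon_t)=\int_0^t\omega(X^\epsilon_s)\,\phi'(x^\epsilon_s)^2\,ds\ge0 .
$$

Thus $X^\epsilon\ge\epsilon\phi(x^\epsilon)$, and the integrand is positive whenever $x_s^\epsilon\ne0$. The process $x^\epsilon$ has positive quadratic variation on every interval. Hence, almost surely, $Z_t>0$ for all $t>0$.

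On the event $\{\sup_{t\le1}|X_t^\epsilon|<1\}$ we have $\dot Z\ge Z^\alpha\phi'(x^\epsilon)^2$ on $[0,1]$, because $X^\epsilon\ge Z$. Integration gives

$$
(X_1^\epsilon)^{1-\alpha}\ge Z_1^{1-\alpha}\ge(1-\alpha)\,\mu^\epsilon_1(\phi'^2).
$$

So the open set

$$
G=\Big\{(X,\mu):\ \sup_{t\le1}|X_t|<1,\quad|X_1|^{1-\alpha}<(1-\alpha)\,\mu_1(\phi'^2)\Big\}
$$

has probability zero for every $\epsilon$.

Let $\pi$ be the centred Gaussian law with variance $\frac12$. At $u=0$, the measure $\pi$ is invariant for $L$, and $A=L\phi$. Hence $(\pi,0)\in\mathcal A_{t,0}$ has velocity zero. The point $X\equiv0$, $\mu_t=t\pi$ therefore has $I=0$. It lies in $G$, so the lower bound fails. ∎
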